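\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\oA}{{\overline A}}
\newcommand{\oB}{{\overline B}}
\newcommand{\oF}{{\overline F}}
\newcommand{\oG}{{\overline G}}
\newcommand{\oL}{{\overline L}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of Lev's theorem]%
  {A short proof of Lev's theorem on small doubling
   in groups with moderate torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Lev has shown that a finite set $A$ in an abelian group with
$|2A|<3(1-1/n)|A|$ is either covered by fewer than $n$ cosets of a finite
subgroup, or dense in a one-dimensional coset progression. We give a short
proof of this theorem, with the same sharp bounds.

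The proof is a direct count based on two applications of Kneser's theorem.
It uses neither induction nor Freiman's $(3n-3)$-theorem, and it applies to
difference sets as well.
\end{abstract}

\maketitle

\section{Introduction and summary of results}\label{s:intro}

Given subsets $A$ and $B$ of an abelian group, we write
$A\pm B:=\{a\pm b\colon a\in A,\ b\in B\}$ and $2A:=A+A$.

Two classical theorems describe the finite sets $A$ for which $2A$ is very
small. Kneser's theorem~\cite{kn1,kn2} holds in every abelian group, but
gives structure only when $|2A|<2|A|$. Freiman's $(3n-3)$-theorem~\cite{f}
reaches further, but is confined to the integers: if $|2A|<3|A|-3$, then $A$
lies in an arithmetic progression with at most $|2A|-|A|+1$ terms.

Lev extended Freiman's theorem to groups with torsion. Our purpose is to give
a simple proof of his result.

\begin{theorem}[Lev {\cite[Theorem~1]{l}}]\label{t:big}
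Let $n>0$ be real, and let $A$ be a finite subset of an abelian group $G$
which meets at least $n$ cosets of every finite subgroup of $G$. If
$|2A|<3\big(1-\frac1n\big)|A|$, then $A\seq P+K$ for some finite subgroup
$K\le G$ and some arithmetic progression $P\seq G$ satisfying
  $$ |P|\ge 3,\qquad |P+K|=|P||K|,\qquad (|P|-1)|K|\le|2A|-|A|. $$
\end{theorem}

We obtain at the same time the companion statement for groups of rank one.

\begin{theorem}[Lev {\cite[Theorem~2]{l}}]\label{t:small}
Let $G=\Z\oplus H$ with $H$ finite abelian, and let $A\seq G$ be a finite,
nonempty set meeting exactly $n$ cosets of $H$. If
$\tau:=|2A|/|A|<3\big(1-\frac1n\big)$, then the conclusion of
Theorem~\ref{t:big} holds with $K\le H$ and $|P|\le(\tau-1)n+1$.
\end{theorem}

\begin{remark}
Both the coefficient $3\big(1-\frac1n\big)$ and the bound $|2A|-|A|$ are
optimal. This is shown in~\cite[Example~1]{l} by means of the sets
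$A=\{0,1,\dotsc,n-2,l\}+H$ with $l\ge n-1\ge 2$, for which
$|2A|=\min\{l+n,3n-3\}\,|H|$.
\end{remark}

The two theorems follow quickly from the next one, in which the progression
is replaced by a covering property.

\begin{theorem}\label{t:cover}
Let $G$ be an abelian group generated by a finite set $A$, and let
$\psi\colon G\to\Z^r$ be a surjective homomorphism with finite kernel $K$.
Order $\Z^r$ lexicographically, and suppose that $A$ contains $0$ and an
element $\delta$ such that $0\le\psi(a)\le\psi(\delta)$ for all $a\in A$. If
\begin{equation}\label{e:hyp}
  |2A|<3\Big(1-\frac1n\Big)|A|,\quad\text{where}\ n:=|\psi(A)|,
\end{equation}
then $2A\stm A$ meets every coset of $\langle\delta\rangle$ in $G$. In
particular, $|G/\langle\delta\rangle|\le|2A|-|A|$.
\end{theorem}

Theorem~\ref{t:small} was preceded by results of Deshouillers and
Freiman~\cite[Theorem~2]{df} and of Balasubramanian and
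Pandey~\cite[Theorem~5]{bp}, the latter dealing with cyclic $H$ and
$|2A|<2.5|A|$; it is in turn a main tool in~\cite{l2}. The only earlier proof
known to us in the full range is that of~\cite{l}. It first reduces the
problem to rank one, and then proceeds by induction on $|H|$, starting from
Freiman's theorem. The inductive step splits into four cases. These call for
a classification lemma on sets with $|2B|=2|B|-1$, and for a separate
inequality, proved with Hall's marriage theorem, on sets lying in two cosets
of a subgroup. We need none of these steps.

Our argument builds on two sources. Its outline is that of the proof of
Freiman's theorem by Lev and Smeliansky~\cite{ls}: reduce modulo the largest
element $\delta$, apply Kneser's theorem in the quotient, and count the sums
over one coset of the period in the original group. From~\cite{l} we take the
adaptation of this reduction to groups with torsion, including the sets $A^*$
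and $A+A^*$ and, in essence, Lemma~\ref{l:basic} below. The device of bounding
a period by counting cosets of the torsion subgroup also appears there. What
we add is the way these ingredients are combined. Claim~\ref{m:one} shows that
the exceptional coset is disjoint from $A+A^*$, so that both contribute to a
single count. In Claim~\ref{m:two}, the loss incurred on that coset is then
measured against the whole of $A$, which gives exactly the coefficient
$3\big(1-\frac1n\big)$.

Theorems~\ref{t:big} and~\ref{t:small} are derived from Theorem~\ref{t:cover}
in Section~\ref{s:deduct}. Section~\ref{s:basic} contains the statement of
Kneser's theorem and one elementary lemma. Theorem~\ref{t:cover} is proved in
Section~\ref{s:proof}, which ends with a remark on difference sets.

\section{Deduction of Theorems~\ref{t:big} and~\ref{t:small} from
  Theorem~\ref{t:cover}}\label{s:deduct}

\begin{proof}[Proof of Theorem~\ref{t:big}]
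The hypothesis forces $A\ne\varnothing$ and $n>1$. Translate $A$ to contain
$0$, and replace $G$ by the subgroup generated by $A-A$. The torsion subgroup
$K$ of $G$ is now finite, and is the kernel of a surjective homomorphism
$\psi\colon G\to\Z^r$. Subtracting from $A$ an element of $A$ on which $\psi$
is smallest, we arrange that $0\in A$ and $\min\psi(A)=0$; the set $A$ still
generates $G$. Choose $\delta\in A$ with $\psi(\delta)=\max\psi(A)$. Since
$m:=|\psi(A)|\ge n$, we have $\tau:=|2A|/|A|<3\big(1-\frac1m\big)$, and
Theorem~\ref{t:cover} applies.

Thus $G/\langle\delta\rangle$ is finite, which along with $m\ge2$ gives $r=1$.
Let $l:=\psi(\delta)\ge1$, fix $g\in G$ with $\psi(g)=1$, and put
$P:=\{0,g,\dotsc,lg\}$. Then $P+K=\psi^{-1}([0,l])$ contains $A$ and has
$|P||K|$ elements. As $\psi^{-1}([0,l-1])$ contains exactly one element of
each coset of $\langle\delta\rangle$,
  $$ (|P|-1)|K|=l|K|=|G/\langle\delta\rangle|\le|2A|-|A|. $$
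In view of $|A|\le m|K|$, this also yields
\begin{equation}\label{e:length}
  l\le(\tau-1)m.
\end{equation}
If $l=1$, then $m=2$ and $\tau<\frac32$, contrary to~\eqref{e:length}. Hence
$|P|\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:small}]
All finite subgroups of $\Z\oplus H$ lie in $H$, so the preceding proof
applies. It produces $K=H\cap\langle A-A\rangle$. Two elements of $A$ are
therefore congruent modulo $K$ if and only if they are congruent modulo $H$.
Thus $m=n$, and~\eqref{e:length} is the required bound on $|P|=l+1$.
\end{proof}

\section{Kneser's theorem and basic estimates}\label{s:basic}

The \emph{period} of a finite, nonempty subset $X$ of an abelian group is the
subgroup $\pi(X):=\{g\colon X+g=X\}$. It is contained in $X-X$, and so is
finite.

\begin{theorem}[Kneser \cite{kn1,kn2}; see also {\cite[Theorem~5.5]{tv}}]
For any finite, nonempty subsets $B$ and $C$ of an abelian group,
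  $$ |B+C|\ge|B+L|+|C+L|-|L|,\quad\text{where}\ L:=\pi(B+C). $$
\end{theorem}

From now on we keep the notation and assumptions of Theorem~\ref{t:cover}.
By~\eqref{e:hyp} we have $n\ge2$, whence $\psi(\delta)>0$. Let
$\Delta:=\langle\delta\rangle$, and let a bar denote the image in
$\oG:=G/\Delta$. Define
  $$ A^*:=A\cap(A-\delta)\quad\text{and}\quad S:=A+A^*. $$
Since $0\in A^*$, and since $A$ contains both $A^*$ and $A^*+\delta$, we have
  $$ A\seq S\seq 2A\quad\text{and}\quad S+\delta\seq 2A. $$

\begin{lemma}\label{l:basic}
The following hold:
\begin{itemize}
\item[i)]   $|\oA|=|A|-|A^*|$;
\item[ii)]  $|S|\ge n|A^*|$ and $|2A|\ge2(n-1)|A^*|$;
\item[iii)] the image of $2A\stm S$ in $\oG$ is all of $2\oA$.
\end{itemize}
\end{lemma}

\begin{proof}
If $a$ and $a+k\delta$ both lie in $A$, with $k\ge1$, then
$\psi(a)+k\psi(\delta)\le\psi(\delta)$, so that $k=1$ and $\psi(a)=0$. This
proves i), and shows that $A^*\seq K$.

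Consequently, $S$ has at least $|A^*|$ elements in each of the $n$ cosets of
$K$ meeting $A$. Hence $|S|\ge n|A^*|$, and at least $(n-1)|A^*|$ elements
$s\in S$ satisfy $\psi(s)<\psi(\delta)$. None of these lies in $S+\delta$, so
$|2A|\ge(n-1)|A^*|+|S|$, and ii) follows.

For iii), in a $\Delta$-coset meeting $2A$ take the element $x\in2A$ with
$\psi(x)$ largest. Then $x+\delta\notin2A$, and therefore $x\notin S$.
\end{proof}

\section{Proof of Theorem~\ref{t:cover}}\label{s:proof}

Let $\oF:=\pi(2\oA)$, let $F\le G$ be the full inverse image of $\oF$, and
write
  $$ u:=|\oA+\oF|-|\oF|. $$
By Kneser's theorem,
\begin{equation}\label{e:kneser}
  |2\oA|\ge 2u+|\oF|.
\end{equation}
If $b\in A$ and $B:=A\cap(b+F)$, then for every finite subgroup $L\le F$ we
have
\begin{equation}\label{e:piece}
  u+|B+L|\ge|\oA+\oL|.
\end{equation}
Indeed, the part of $\oA+\oL$ inside the coset $\overline b+\oF$ is
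$\oB+\oL$, and the rest lies in the $u$-element set
$(\oA+\oF)\stm(\overline b+\oF)$.

We show that $A+F$ contains first $S$, and then the whole of $2A$.

\begin{claim}\label{m:one}
We have $S\seq A+F$.
\end{claim}

\begin{proof}
Suppose that $b+c\notin A+F$ with $b\in A$ and $c\in A^*$, and let
$B:=A\cap(b+F)$. Then $B+c\seq S\stm A$, so that $|S|\ge|A|+|B|$. Using
Lemma~\ref{l:basic}~iii), then~\eqref{e:kneser}, and then~\eqref{e:piece}
with $L=\{0\}$, we get
  $$ |2A|\ge|S|+|2\oA|\ge|A|+(u+|B|)+(u+|\oF|)\ge|A|+2|\oA|. $$
By Lemma~\ref{l:basic}~i) and~ii), it follows that
  $$ |2A|\ge3|A|-2|A^*|\ge3|A|-\frac{|2A|}{n-1}. $$
This rearranges to $|2A|\ge3\big(1-\frac1n\big)|A|$, contrary
to~\eqref{e:hyp}.
\end{proof}

\begin{claim}\label{m:two}
We have $2A\seq A+F$.
\end{claim}

\begin{proof}
Suppose that $b+c\notin A+F$ with $b,c\in A$, and let
  $$ B:=A\cap(b+F),\qquad C:=A\cap(c+F),\qquad L:=\pi(B+C). $$
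Being finite, $L$ is contained in $K$; and since $B+C\seq b+c+F$, it is also
contained in $F$.

By Claim~\ref{m:one}, the coset $b+c+F$ is disjoint from $S$. Thus $2A\stm S$
has at least $|B+C|$ elements in this coset. Outside it, $2A\stm S$ has at
least $|2\oA|-|\oF|\ge2u$ elements, by Lemma~\ref{l:basic}~iii)
and~\eqref{e:kneser}. Kneser's theorem and~\eqref{e:piece} now give
  $$ |2A|-|S|\ge 2u+|B+L|+|C+L|-|L|\ge2|\oA+\oL|-|L|. $$

The set $A+L$ contains an $L$-coset within each of the $n$ cosets of $K$
meeting $A$. It therefore has at least $(n-1)|L|$ elements $x$ with
$0\le\psi(x)<\psi(\delta)$, and these are distinct modulo $\Delta$. Hence
$|L|\le|\oA+\oL|/(n-1)$, and so
  $$ |2A|-|S|\ge\lambda|\oA+\oL|\ge\lambda|\oA|,
                       \quad\text{where}\ \lambda:=2-\frac1{n-1}. $$
Finally, $|\oA|\ge|A|-|S|/n$ by Lemma~\ref{l:basic}~i) and~ii). As
$0<\lambda<n$ and $|S|\ge|A|$, we conclude that
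  $$ |2A|\ge\Big(1-\frac\lambda n\Big)|S|+\lambda|A|
         \ge\Big(1+\frac{n-1}n\,\lambda\Big)|A|=3\Big(1-\frac1n\Big)|A|, $$
again contrary to~\eqref{e:hyp}.
\end{proof}

By Claim~\ref{m:two}, the finite, nonempty set $U:=\oA+\oF$ satisfies
$2U=2\oA\seq U$, and is thus a subgroup. It contains the generating set
$\oA$, so $U=\oG$ and $2\oA=2U=\oG$. By Lemma~\ref{l:basic}~iii), every
$\Delta$-coset meets $2A\stm S$, and hence meets $2A\stm A$. Since $A\seq2A$,
there are at most $|2A|-|A|$ such cosets. This proves
Theorem~\ref{t:cover}.\qed

\begin{remark}
It is suggested in~\cite{l} that Theorems~\ref{t:big} and~\ref{t:small} should
have analogues for difference sets. In fact, Theorems~\ref{t:big}--\ref{t:cover}
remain true with $2A$ replaced by $A-A$ throughout. Take $S:=A-A^*$, so that
$A\seq S\seq A-A$ and $S-\delta\seq A-A$. In the proof of
Lemma~\ref{l:basic}, use for ii) the elements $s\in S$ with $\psi(s)>0$, none
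of which lies in $S-\delta$, and for iii) the element $x$ with $\psi(x)$
smallest. In the present section, let $\oF:=\pi(\oA-\oA)$ and replace $2\oA$,
$b+c$, $B+c$, $B+C$, and $2U$ by $\oA-\oA$, $b-c$, $B-c$, $B-C$, and $U-U$,
respectively. Since $|{-X}+L|=|X+L|$ for any finite set $X$ and finite
subgroup $L$, all estimates are unchanged, as is Section~\ref{s:deduct}.
\end{remark}

\end{document}
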